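\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{Reconstructibility of unrooted level-$2$ phylogenetic networks by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a phylogenetic network two taxa may be joined by several paths, and the lengths of these paths form a multiset of distances.
Van Iersel, Moulton and Murakami proved that these multisets determine an unrooted binary level-$2$ network.
Their proof recognises the possible forms of a pendant blob through a long case analysis.
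We give a short, self-contained proof in which this analysis is replaced by one extremal choice: in a network without cherries, a leaf that is joined to a fixed leaf by the largest number of paths is contained in a pendant blob.
The proof uses only the smallest element and the size of each multiset, so it gives a stronger theorem.
It also gives a polynomial-time reconstruction procedure.
\end{abstract}

\end{frontmatter}

\section{Introduction}

When lineages hybridise or exchange genes, their history cannot be drawn as a tree, and phylogenetic networks are used in its place~\cite{huson}.
A basic question about such a model is whether it can be recovered from the distances between the taxa at its leaves.
For trees the answer is yes~\cite{hakimi}.
In a network, a pair of leaves can be joined by paths of many lengths, so one has to decide what to record.
Bordewich and Semple~\cite{bordewich2016} studied rooted networks through multisets of path lengths.
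This paper is about the same kind of data for unrooted, unweighted, binary networks.

For these networks the answer depends on the level, which is the largest number of independent cycles in a biconnected component, or blob.
Van Iersel, Moulton and Murakami~\cite{IMM} showed that shortest distances suffice at level~$1$ but not at level~$2$, and that the multisets of distances do not suffice at level~$3$.
Their main theorem~\cite[Theorem~5.1]{IMM} is that the multisets do suffice at level~$2$.
To prove it, they first remove cherries and leaves that lie outside blobs.
They then divide pendant blobs into seven forms and show how each form can be recognised, in four cases by means of an auxiliary edge-coloured graph.
Huber et al.~\cite{HIJJMM} later showed that the shortest and longest distances together are enough, provided that different cut-edges induce different splits of the taxa.
Their argument first recovers these splits, and it builds on results and on the list of pendant blobs in~\cite{IMM}.

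We prove the main theorem of~\cite{IMM} in full, without such a list.
The difficulty in the problem is to decide from the data which leaves make up a pendant blob, and we do this by ignoring the lengths of paths and only counting them.
Crossing a blob multiplies the number of paths by $2$, $3$ or~$4$.
As a result, a leaf that is reached from a fixed leaf by as many paths as possible lies in a pendant blob, and two inequalities single out the other leaves of that blob.
Shortest distances then put these leaves in order.
So two numbers for each pair of leaves, the shortest distance and the number of paths, determine the network.

Several ingredients come from earlier work.
The induction, in which a cherry or a pendant blob is replaced by a leaf, is that of~\cite{IMM}.
So is the assembly of a single blob from the pairs of leaves at distance $3$ and~$4$, and the sizes of multisets are used there in some of the individual cases.
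Our extremal choice is modelled on the familiar fact that a leaf of a tree that is furthest from a fixed leaf lies in a cherry.
Extremal choices relative to an outgroup have also been used for rooted networks~\cite{bordewich2018}, and numbers of directed paths were used to encode tree-child networks in~\cite{cardona}.
The new steps are Lemmas~\ref{lem:extremal} and~\ref{lem:leaves}.
None of our proofs relies on a result from these papers.

Section~\ref{sec:prelim} fixes the terminology and counts the paths through a blob.
Section~\ref{sec:negative}, which is not needed later, explains the limits of the theorem.
Section~\ref{sec:shortest} deals with a single blob, and Section~\ref{sec:main} contains the proof of the theorem (Theorem~\ref{thm:main}).
Section~\ref{sec:discussion} comments on the running time and on what the method leaves open.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
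A \emph{network} on a finite set $X$ with $|X|\ge2$ is a finite connected simple graph whose vertices have degree $1$ or~$3$, and whose vertices of degree~$1$, the \emph{leaves}, are identified with the elements of~$X$.
The only network on a one-element set is a single vertex.
Isomorphisms of networks are required to fix each element of~$X$.
\end{definition}

From now on $|X|\ge2$.
Two leaves with a common neighbour form a \emph{cherry}.
A \emph{blob} is a maximal $2$-connected subgraph on three or more vertices, and a leaf is \emph{contained} in a blob if its neighbour belongs to that blob.
A network is \emph{level-$k$} if every blob $B$ can be made a tree by removing at most $k$ edges, that is, if $|E(B)|-|V(B)|+1\le k$.

For vertices $s$ and $t$, let $d(s,t)$ be the multiset of the lengths of all paths from $s$ to~$t$.
Here a path repeats no vertex, and its length is its number of edges.
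The \emph{shortest distance} and the \emph{path count} are
\[
d_m(s,t)=\min d(s,t)\qquad\text{and}\qquad n(s,t)=|d(s,t)|,
\]
where elements are counted with multiplicity.
In particular $n(s,s)=1$.
A superscript indicates the network when necessary.
The multisets of distances, shortest distances and path counts \emph{of a network} are the values of $d$, $d_m$ and $n$ on pairs of leaves.

\begin{definition}\label{def:recon}
Level-$2$ networks are \emph{reconstructible} from a given kind of data if any two level-$2$ networks on the same set $X$ that have the same data are isomorphic.
\end{definition}

Let $N$ be a level-$2$ network.
Since no vertex has degree greater than~$3$, the blobs of $N$ are vertex-disjoint.
The edges outside the blobs are the cut-edges, and contracting every blob to a vertex gives a tree, the \emph{blob-tree}.
Call a vertex of a blob $B$ a \emph{port} if it has degree~$2$ in~$B$.
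Each port is an end of exactly one cut-edge.

The number of vertices of degree~$3$ in $B$ is $2(|E(B)|-|V(B)|)$, which is $0$ or~$2$.
So $B$ is either a cycle or a \emph{theta}, which consists of two \emph{poles} joined by three internally disjoint paths, its \emph{sides}.
Because $N$ is simple, a cycle has at least three ports, and a theta has ports on at least two sides.
In particular, no blob is a leaf of the blob-tree, so removing a cut-edge from $N$ leaves an element of $X$ in each component.

\begin{observation}\label{obs:count}
If $p$ and $q$ are distinct ports of a blob $B$, then
\[
n(p,q)=
\begin{cases}
2 & \text{if $B$ is a cycle,}\\
3 & \text{if $B$ is a theta and $p,q$ are on the same side,}\\
4 & \text{if $B$ is a theta and $p,q$ are on different sides.}
\end{cases}
\]
\end{observation}
\begin{proof}
A path from $p$ to $q$ stays in $B$, as it cannot use a cut-edge twice.
The first case is clear.
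In the second, the path either stays on the common side or goes round by one of the other two sides.
In the third, it leaves the side of $p$ at one of the two poles, and it enters the side of $q$ either at once or after running along the remaining side.
\end{proof}

Let $s$ and $t$ be vertices other than poles.
Since the blob-tree is a tree, all paths from $s$ to $t$ use the same cut-edges and cross the same blobs between the same pairs of ports.
The routes through different blobs can be chosen independently.
Thus $n(s,t)$ is a product with one factor from Observation~\ref{obs:count} for each blob crossed.
Moreover, if $w$ is an end of one of these cut-edges, then
\begin{equation}\label{eq:product}
n(s,t)=n(s,w)\,n(w,t)\qquad\text{and}\qquad d_m(s,t)=d_m(s,w)+d_m(w,t).
\end{equation}

We will fix a leaf $r$ and think of $N$ as hanging from it.
Each cut-edge then has an \emph{upper} end, which is the end nearer to~$r$, and a \emph{lower} end.
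The vertices that it separates from $r$ are \emph{below} it.
By~\eqref{eq:product}, the two ends of a cut-edge have the same path count from~$r$.
Exactly one port of each blob is the lower end of its cut-edge, and we call this port the \emph{top} of the blob.
A blob is \emph{pendant} (with respect to~$r$) if all its other ports are adjacent to leaves.
Figure~\ref{fig:example} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick, dot/.style={circle,fill,inner sep=1.6pt}]
\draw (0,0) circle (1.2);
\node[dot,label=left:$r$] (r) at (-5.7,0) {};
\node[dot] (t1) at (-4.8,0) {};
\node[dot] (t2) at (-4.2,0.8) {};
\node[dot] (t3) at (-3.6,0) {};
\node[dot,label=left:$e$] (e) at (-4.2,1.5) {};
\node[dot,label=below:$v$] (v) at (-2.5,0) {};
\node[dot,label=left:$f$] (f) at (-2.5,0.9) {};
\node[dot,label=right:$u$] (u) at (-1.2,0) {};
\node[dot] (north) at (0,1.2) {};
\node[dot] (south) at (0,-1.2) {};
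\node[dot] (pa) at (135:1.2) {};
\node[dot,label=left:$a$] (a) at (135:1.9) {};
\node[dot] (pb) at (30:1.2) {};
\node[dot,label=right:$b$] (b) at (30:1.9) {};
\node[dot] (px) at (-30:1.2) {};
\node[dot,label=right:$x$] (x) at (-30:1.9) {};
\draw (r)--(t1)--(t2)--(t3)--(t1) (t2)--(e) (t3)--(v)--(u) (v)--(f)
      (north)--(south) (pa)--(a) (pb)--(b) (px)--(x);
\end{tikzpicture}

\medskip
\begin{tabular}{c|cccccc}
$y$ & $r$ & $e$ & $f$ & $a$ & $b$ & $x$\\ \hline
$n(r,y)$ & 1 & 2 & 2 & 6 & 8 & 8\\
$n(x,y)$ & 8 & 8 & 4 & 4 & 3 & 1
\end{tabular}
\caption{A level-$2$ network and some of its path counts.
The theta is pendant with respect to~$r$, and its top is~$u$.
The leaf $x$ maximises $n(r,x)$.
The leaves contained in the theta are exactly those $y$ with $n(x,y)\le4$ and $n(r,y)>n(r,x)/2$.}
\label{fig:example}
\end{figure}

\section{Networks that cannot be told apart}\label{sec:negative}

Neither of the two quantities that we use is enough alone.
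All path counts of a tree are~$1$, and there are non-isomorphic level-$2$ networks with the same shortest distances~\cite[Lemma~3.1]{IMM}.
There are also non-isomorphic level-$3$ networks with the same multisets of distances~\cite[Lemma~3.2]{IMM}.

Definition~\ref{def:recon} compares level-$2$ networks with one another.
This is what the proof in~\cite{IMM} does, although the definition given there does not mention the level of the second network.
The restriction cannot be dropped.

\begin{lemma}
There is a level-$2$ network with the same multisets of distances as a network that is not level-$2$.
\end{lemma}
\begin{proof}
A \emph{diamond} is $K_4$ minus an edge.
To insert a diamond into an edge $st$, remove $st$ and join $s$ and $t$ to the two vertices of degree~$2$ of a new diamond, one each.
Every path that used $st$ is then replaced by four paths, which are longer by $3$, $3$, $4$ and~$4$.

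Let $M$ be the network on $\{x,y\}$ obtained by inserting a diamond into the edge $xy$, and let $s$ be the neighbour of $x$ in~$M$.
Obtain $N$ from $M$ by inserting a diamond into~$xs$.
Obtain $N'$ from $M$ by inserting a diamond into each of the other two edges at~$s$.
Every path from $x$ to $y$ in $M$ uses $xs$ and exactly one of those two edges, so $d^N(x,y)=d^{N'}(x,y)$.
The network $N$ is level-$2$, whereas $N'$ has a blob with $12$ vertices and $17$ edges.
\end{proof}

\section{Reconstructibility of one blob from shortest distances}\label{sec:shortest}

The following is essentially Lemma~5.3 of~\cite{IMM}, and we include a full proof.

\begin{lemma}\label{lem:oneblob}
Among the level-$2$ networks that consist of one blob with a leaf attached to each port, each is determined up to isomorphism by its shortest distances.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph on the leaves in which $a$ and $b$ are adjacent when $d_m(a,b)=3$.
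This happens exactly when their ports are adjacent, so $\Gamma$ is a copy of the subgraph induced by the ports.
If the blob is a cycle, then so is $\Gamma$, and $\Gamma$ determines the network.
If the blob is a theta, then $\Gamma$ is a disjoint union of two or three paths, one for each side that has ports.
A side without ports is a single edge.
It remains to decide which end of each path is next to which pole.

If every path is a single vertex, there is nothing to decide.
Otherwise, let $a$ be an end of a path with at least two vertices.
The port of $a$ is adjacent to exactly one pole, which we call~$p$.
Ports on different sides are not adjacent, and any common neighbour of them is a pole.
So a leaf $b$ of another path satisfies $d_m(a,b)=4$ if and only if its port is adjacent to~$p$.
This identifies the end of each path that is next to~$p$.
\end{proof}

\section{Reconstructibility of level-2 networks from shortest distances and path counts}\label{sec:main}

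In this section, the \emph{data} of a network are its shortest distances and its path counts.
Both can be read from the multisets of distances.

\begin{theorem}\label{thm:main}
Two level-$2$ networks on $X$ with the same shortest distances and the same path counts are isomorphic.
In particular, the multisets of distances determine a level-$2$ network.
\end{theorem}

The plan is to find, from the data alone, a cherry or a pendant blob, to cut it off, and to apply induction to what remains.
We describe the cutting first.

Let $uv$ be a cut-edge of a level-$2$ network $N$, where $u$ is not a leaf, and let $A$ be the set of elements of $X$ in the component of $N-uv$ that contains~$u$.
The \emph{piece} $H$ is this component together with the edge $uv$, where $v$ is regarded as a leaf with a new label~$z'$.
The \emph{remainder} $R$ is the other component together with the edge $uv$, where $u$ is regarded as a leaf with a new label~$z$.
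Both are level-$2$ networks, and $R$ has fewer vertices than~$N$.

\begin{observation}\label{obs:cut}
The data of $N$ and the piece $H$ determine the data of~$R$.
The networks $H$ and $R$ determine $N$ up to isomorphism.
\end{observation}
\begin{proof}
The paths between leaves in $X-A$ are the same in $R$ as in~$N$.
Fix $x\in A$.
For $y\in X-A$, equation~\eqref{eq:product} gives
\[
n^R(y,z)=\frac{n(y,x)}{n(u,x)}\qquad\text{and}\qquad d_m^R(y,z)=d_m(y,x)-d_m(u,x),
\]
and $n(u,x)$ and $d_m(u,x)$ can be read from $H$, in which $u$ is the neighbour of~$z'$.
Finally, $N$ is obtained by overlapping $H$ and $R$ in one edge, so that $z$ falls on the neighbour of $z'$ and $z'$ falls on the neighbour of~$z$.
\end{proof}

\subsection{Finding a pendant blob}

For the next three lemmas, $N$ is a level-$2$ network on $X$ that has no cherry and is not a single edge.
Fix any leaf $r$, and choose
\[
x\in X-\{r\}\quad\text{with $n(r,x)$ as large as possible.}
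\]

\begin{lemma}\label{lem:extremal}
The leaf $x$ is contained in a pendant blob~$B$.
If $u$ is the top of $B$, then $n(u,x)=2$ when $B$ is a cycle, and $n(u,x)=4$ when $B$ is a theta.
\end{lemma}
\begin{proof}
We first claim that if the lower end $w$ of a cut-edge is not a leaf, then
\begin{equation}\label{eq:double}
n(r,y)\ge 2\,n(r,w)\quad\text{for some leaf $y$.}
\end{equation}
There is a blob below this cut-edge, since otherwise the part below it would be a tree, and a lowest non-leaf vertex of that tree would give a cherry.
Take a leaf $y$ below a cut-edge whose upper end is in that blob.
The paths from $w$ to $y$ cross the blob, so $n(w,y)\ge2$, and~\eqref{eq:product} proves the claim.

Let $p$ be the neighbour of~$x$.
If $p$ is in no blob, then it is the upper end of a second cut-edge $pw$, and $w$ is not a leaf because there are no cherries.
Since $n(r,w)=n(r,p)=n(r,x)$, inequality~\eqref{eq:double} contradicts the choice of~$x$.
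So $p$ is a port of a blob $B$, and it differs from the top $u$ of~$B$.

Suppose that $B$ is not pendant, so that some port $q\ne u$ has a cut-edge $qw$ where $w$ is not a leaf.
By Observation~\ref{obs:count}, the numbers $n(u,p)$ and $n(u,q)$ are both~$2$ or both in $\{3,4\}$, and so $2\,n(u,q)>n(u,p)$.
Now~\eqref{eq:double} gives a leaf $y$ with
\[
n(r,y)\ \ge\ 2\,n(r,u)\,n(u,q)\ >\ n(r,u)\,n(u,p)\ =\ n(r,x),
\]
which is again a contradiction.
Thus $B$ is pendant.

If $B$ is a cycle, then $n(u,x)=2$.
If $B$ is a theta, then it has a port on a side that does not contain~$u$.
The leaf at that port has path count $4\,n(r,u)$ from $r$, so the choice of $x$ forces $n(u,x)=4$.
\end{proof}

Keep $B$ and $u$ as in Lemma~\ref{lem:extremal}, and let $uv$ be the cut-edge at~$u$.
Let $A$ be the set of leaves below $uv$, all of which are contained in $B$, and put $c=n(u,x)$.
Both $c$ and $A$ can be read from the path counts.

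\begin{lemma}\label{lem:leaves}
We have $c=2$ if $n(x,y)=2$ for some $y\in X$, and $c=4$ otherwise.
Moreover,
\[
A=\bigl\{\,y\in X:\ n(x,y)\le c\ \text{ and }\ n(r,y)>\tfrac12\,n(r,x)\,\bigr\}.
\]
\end{lemma}
\begin{proof}
For $y\in A-\{x\}$, the count $n(x,y)$ is $2$ if $B$ is a cycle, and is $3$ or $4$ if $B$ is a theta.
For $y\in X-A$, we have $n(x,y)=c\cdot n(u,y)$.
The first statement follows, because $A-\{x\}$ is non-empty when $B$ is a cycle.

If $y\in A$, then $n(x,y)\le c$ and $n(r,y)/n(r,x)=n(u,y)/c\ge\frac34$.
Conversely, suppose that $y\in X-A$ and $n(x,y)\le c$.
Then $n(u,y)=1$, so the path from $u$ to $y$ crosses no blob and consists of cut-edges.
The path count from $r$ does not change along a cut-edge.
Hence $n(r,y)=n(r,u)=n(r,x)/c\le\frac12\,n(r,x)$.
\end{proof}

\subsection{Rebuilding the pendant blob}

\begin{lemma}\label{lem:piece}
The data of $N$, together with $r$ and $x$, determine up to isomorphism the piece $H$ that is cut off by~$uv$.
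\end{lemma}
\begin{proof}
Lemma~\ref{lem:leaves} gives $c$ and the leaf set $A\cup\{z'\}$ of~$H$.
Since $B$ is pendant, $H$ consists of $B$ with a leaf at each port.
By Lemma~\ref{lem:oneblob}, it is enough to find the shortest distances of~$H$.
Between elements of $A$ they are the same as in~$N$.
Put $\delta=\min_{b\in A}d_m(u,b)$.
For all $a\in A$ we have $d_m(r,a)=d_m(r,u)+d_m(u,a)$, and therefore
\[
d_m^H(z',a)=1+d_m(u,a)=1+\delta+d_m(r,a)-\min_{b\in A}d_m(r,b).
\]
So only $\delta$ remains to be found.

If $B$ is a theta and $u$ is the only port on its side, then the neighbours of $u$ in $B$ are the poles.
Each pole is adjacent to a port on another side, so $\delta=3$.
In every other case $u$ is adjacent to a port, and $\delta=2$.
By Observation~\ref{obs:count}, the former case occurs exactly when $c=4$ and $n(r,a)=n(r,x)$ for all $a\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
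Let $N$ and $N'$ be level-$2$ networks on $X$ with the same data.
We use induction on the number of vertices of~$N$.
A network is a single edge exactly when two of its leaves are at shortest distance~$1$.
So if either network is a single edge, then both are, and we are done.

Otherwise, we can cut isomorphic pieces from $N$ and~$N'$.
If two leaves are at shortest distance~$2$, then they form a cherry in both networks.
We cut at the third edge of their common neighbour, and both pieces are the same star with three leaves.
If there are no such leaves, then neither network has a cherry.
Choose any $r\in X$ and any $x\in X-\{r\}$ that maximises $n(r,x)$.
This choice is valid for both networks, so Lemma~\ref{lem:piece} gives isomorphic pieces.

In either case, the two remainders have the same data by Observation~\ref{obs:cut}.
They are isomorphic by induction, and so $N$ and $N'$ are isomorphic by the second part of that observation.
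\end{proof}

\section{Discussion}\label{sec:discussion}

We have seen that a level-$2$ network is determined by the minimum and the size of each of its multisets of distances.
The bound on the level helps in two ways.
It keeps the blobs simple enough to be rebuilt and recognised, and it ensures that the path counts through any one blob differ by a factor of less than~$2$.
The second fact is why the extremal leaf cannot stop short of a pendant blob.

It was asked in~\cite{IMM} whether the reconstruction can be carried out in polynomial time.
The proof above gives such a procedure for data that come from a level-$2$ network.
Finding a piece and updating the data takes $O(|X|^2)$ arithmetic operations, on numbers no larger than a constant times those in the input.
To bound the number of rounds, consider
\[
|X|+\sum_{\{y,y'\}\subseteq X}\log_2 n(y,y'),
\]
and compare the new leaf $z$ with the removed leaf~$x$.
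No term increases in any round.
Cutting off a cherry lowers $|X|$, and cutting off a blob at least halves $n(r,x)$.
So the expression drops by at least~$1$ in each round, and the number of rounds is at most linear in the size of the input, even if the path counts are written in binary.

Our method needs the multiplicities of the distances.
It therefore does not reprove the theorem of Huber et al.~\cite{HIJJMM} on shortest and longest distances, and it would be interesting to know whether a similar extremal choice works there.
For networks with edge weights, Lemmas~\ref{lem:extremal} and~\ref{lem:leaves} hold unchanged, since they do not involve lengths.
What would be needed is a replacement for Lemmas~\ref{lem:oneblob} and~\ref{lem:piece}, together with a treatment of the weights at cherries.

\end{document}
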